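# A short proof of the L²-Betti number formula for surface-plus-one-relation groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dicks–Linnell and Antolín–Dicks–Linnell computed the $L^2$-Betti numbers of the quotient of a closed surface group by one relation. We give a short proof from textbook facts. A leading-term inequality for the von Neumann rank can be carried through Magnus's induction for one-relator groups. The surface case then reduces to a triangular $2\times2$ matrix.

## 1. Introduction

Let $S$ be the fundamental group of a closed connected surface of Euler characteristic $2-k$, orientable or not. Let $r\in S$ and $G=S/\langle\langle r\rangle\rangle$. Let $m$ be the supremum of the integers $j$ such that $r$ is a $j$-th power in $S$. Let $m'$ be the supremum of the orders of the finite subgroups of $G$. We put $1/\infty=0$.

**Theorem A** (Antolín–Dicks–Linnell [1, §§8–9]). *The group $G$ is of type VFL, and*
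$$b_0^{(2)}(G)=\max\{\chi(G),0\}=\tfrac1{|G|},\qquad b_1^{(2)}(G)=\max\{-\chi(G),0\},\qquad b_j^{(2)}(G)=0\quad(j\ge2).\tag{1}$$
*Moreover, $\chi(G)=1/|G|$ if $k\le2$, and $\chi(G)=2-k+1/\max\{m,m'\}$ if $k\ge3$.*

### Previous proofs

Dicks and Linnell [3] proved (1) for one-relator groups and, building on Hempel [5] and Howie [7], for orientable surfaces. The only proof of the full theorem that I know is that of [1]. It has four main parts:

- It shows that $G$ is (free $\rtimes$ finite cyclic)-by-(locally indicable), using Howie's theorem on one-relator products and a theorem of Fischer–Karrass–Solitar.
- It deduces a non-zero-divisor property from [3, Theorem 3.1]. That result rests on the Burns–Hale theorem, a theorem of Linnell [9], and the strong Atiyah conjecture for virtually free groups.
- It builds a resolution of $\mathbb Z$ from Lyndon's identity theorem.
- It uses a consequence of the Dicks–Dunwoody almost stability theorem to show that a nonzero $L^2$ two-cycle would make $G$ virtually free.

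Later work on one-relator and reducible presentations, by Jaikin-Zapirain–Linton [8] and Poulin–Wróbel [13], also goes through local indicability.

### What is new

The proof below uses none of these tools. It estimates the von Neumann rank of the Fox Jacobian directly (Proposition 4(b) and §5, Step 2). This one estimate gives both asphericity and the vanishing of $b_2^{(2)}$. No one-relator theory is assumed, since the Freiheitssatz comes out of the same induction.

The proof also gives more. Say that a group has **property (P)** if it has a finite-index subgroup $H$ with a finite $K(H,1)$ of dimension at most $2$ and with $b_2^{(2)}(H)=0$. Write $[y,x]=yxy^{-1}x^{-1}$, and write $F(Z)$ for the free group on $Z$.

**Theorem B.** *Let $Z$ be a finite set, let $u\in F(Z)$, and let $S=\langle x,y,Z\mid [y,x]=u\rangle$. For every $r\in S$, the group $S/\langle\langle r\rangle\rangle$ has (P). In particular, it is of type VFL and satisfies (1).*

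These groups are studied in [1], but the argument there for $b_2^{(2)}=0$ requires $u$ to be a product of commutators or squares of distinct generators.

### Borrowed ideas

Lemma 1 is a rank version of Linnell's leading-term argument [9, Theorem 4]. The rewriting in §4 is the Magnus–Moldavanskii method [11, IV.5], with a complexity taken from Howie's towers [6]. The HNN splitting in §5 is Hempel's trick [5, 7]. The use of finite quotients follows [4]. The change of generators, the case $r=x^m$, and the periodicity idea in §5 appear in [1]. All of these are proved here in the form needed.

## 2. Standard facts

All groups are countable. A $p\times q$ matrix $M$ over $\mathbb CG$ acts by right multiplication $\ell^2(G)^p\to\ell^2(G)^q$. Its *rank* $\operatorname{rk}M$ is the von Neumann dimension $\dim_G$ of the closure of its image. We use the following facts from [10, Chapter 1].

**(D1)** Dimension is additive and vanishes only on the zero module. A bounded $G$-map $f\colon V\to W$ satisfies $\dim_GV=\dim_G\ker f+\dim_G\overline{\operatorname{im}f}$. Hence rank is unchanged by multiplication by invertible matrices, adds over diagonal blocks, and does not increase when columns are deleted.

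**(D2)** The rank of a matrix over $\mathbb CH$ is the same over $H$ as over any group containing $H$.

**(D3)** If $s\in G$ has finite order $m$, then $\operatorname{rk}(1+s+\dots+s^{m-1})=\dim_G\ell^2(G/\langle s\rangle)=1/m$.

**(D4)** We have $b_0^{(2)}(G)=1/|G|$. If $H\le G$ has finite index, then $b_j^{(2)}(H)=[G:H]\,b_j^{(2)}(G)$. If $H$ has a finite $K(H,1)$, then $\chi(H)=\sum_j(-1)^jb_j^{(2)}(H)$.

Property (P) passes to overgroups of finite index and implies type VFL. It also implies (1). Indeed, (D4) gives $b_j^{(2)}(G)=0$ for $j\ge2$ and $\chi(G)=b_0^{(2)}(G)-b_1^{(2)}(G)$. The first term vanishes if $G$ is infinite, and the second vanishes if $G$ is finite.

We use three classical facts from group theory; see [11] and [12].

- The base group of an HNN extension embeds in the extension.
- The Fox derivatives $\partial v/\partial a$ of a word $v$ are the coordinates of the 1-chain that $v$ traces in the Cayley graph. They obey the chain rule.
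- The Magnus map $a\mapsto1+X_a$ embeds $F(A)$ in the units of the ring of integral power series in non-commuting variables $X_a$, $a\in A$.

## 3. Three lemmas

Given a homomorphism $\phi\colon G\to\mathbb Z$, call $\phi(g)$ the *degree* of $g$.

**Lemma 1.** *Let $M=M_0+M_+$ be a matrix over $\mathbb CG$, where $M_0$ is supported in degree $0$ and $M_+$ in positive degrees. Then $\operatorname{rk}M\ge\operatorname{rk}M_0$.*

*Proof.* Let $M$ be $p\times q$, and let $\pi_i$ be the orthogonal projection of $\ell^2(G)^q$ onto the vectors supported in degree $i$. Let $V=\overline{\operatorname{im}M}$, and let $V_i$ consist of the vectors of $V$ supported in degrees $\ge i$. Let $W_i$ be the orthogonal complement of $V_{i+1}$ in $V_i$.

The $W_i$ are pairwise orthogonal, and $gW_i=W_{i+\phi(g)}$. So their Hilbert sum $W$ is a closed invariant subspace of $V$, and
$$T\colon W\to\ell^2(G)^q,\qquad \sum_i w_i\mapsto\sum_i\pi_i(w_i),$$
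is a $G$-map of norm at most $1$. Its image contains $\pi_i(W_i)=\pi_i(V_i)$.

If $\xi\in\ell^2(G)^p$ is supported in degree $i$, then $\xi M\in V_i$ and $\pi_i(\xi M)=\xi M_0$. Such $\xi$ span a dense subspace as $i$ varies, so $\overline{\operatorname{im}T}\supseteq\operatorname{im}M_0$. By (D1), $\operatorname{rk}M_0\le\dim_GW\le\dim_GV$. ∎

**Lemma 2.** *Let $F$ be a finitely generated free group, let $E\subseteq F$ contain a nontrivial element, and let $m\ge1$. There is a homomorphism $\lambda$ from $F$ to a finite group such that, for every integer $j$,*
$$\lambda(e)^j=1\text{ for all }e\in E\iff m\mid j.$$

*Proof.* View $F$ inside the power series ring. Let $d\ge1$ be the least degree of a nonzero term in any of the series $e-1$ with $e\in E$. Let $h\ge1$ be the greatest common divisor of all their coefficients in degree $d$.

Reduce coefficients modulo $hm$ and discard terms of degree greater than $d$. This maps $F$ to the units of a finite ring. Each $e\in E$ maps to $1+\xi_e$ with $\xi_e$ homogeneous of degree $d$, so $e^j$ maps to $1+j\xi_e$. All the $j\xi_e$ vanish exactly when $hm\mid jh$. ∎

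**Lemma 3.** *Let $G=\langle A\mid s_1^{m_1},\dots,s_p^{m_p}\rangle$ be a finite presentation, with Jacobian $J=(\partial s_i^{m_i}/\partial a)$ over $\mathbb ZG$. Suppose that*

1. *$\operatorname{rk}J\ge\sum_i1/m_i$, and*
2. *$G$ has a finite quotient in which each $s_i$ has order exactly $m_i$.*

*Then $G$ has (P), and $\chi(G)=1-|A|+\sum_i1/m_i$. The order of every finite subgroup of $G$ divides $\operatorname{lcm}(m_1,\dots,m_p)$.*

*Proof.* In the Cayley graph, the loops labelled $s_i^{m_i}$ at $g$ and at $gs_i$ differ only in their starting point. Attach one disc along this loop for each $i$ and each coset $g\langle s_i\rangle$. The resulting complex $X$ is simply connected. The group $G$ acts on $X$, freely on the 1-skeleton, and the stabiliser $g\langle s_i\rangle g^{-1}$ of a disc rotates that disc. The kernel $H$ of the finite quotient in hypothesis 2 therefore acts freely, and $H\backslash X$ is a finite complex.

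Consider the boundary map on square-summable 2-chains,
$$\partial_2\colon\bigoplus_i\ell^2(G/\langle s_i\rangle)\to\ell^2(G)^A.$$
Its domain has dimension $\sum_i1/m_i$ by (D3). The closure of its image is the closed span of the translates of the rows of $J$, and so has dimension $\operatorname{rk}J$. By hypothesis 1 and (D1), $\partial_2$ is injective.

In particular $H_2(X;\mathbb Z)=0$, so $X$ is contractible. Thus $H\backslash X$ is a $K(H,1)$ and $b_2^{(2)}(H)=0$. Counting cells gives $\chi(G)$.

The last assertion is needed only to identify $m'$ in Theorem A. Let $L\le G$ be finite. In the exact sequence $0\to C_2(X)\to C_1(X)\to C_0(X)\to\mathbb Z\to0$, the modules $C_1(X)$ and $C_0(X)$ are $\mathbb ZL$-free. Dimension shifting and Shapiro's lemma for Tate cohomology [2, Chapter VI] give
$$\mathbb Z/|L|=\widehat H^0(L;\mathbb Z)\cong\widehat H^2(L;C_2(X))\cong\bigoplus_\sigma\widehat H^2(L_\sigma;\mathbb Z),$$
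where $\sigma$ runs over representatives of the $L$-orbits of discs. Each $|L_\sigma|$ divides some $m_i$, so $\operatorname{lcm}(m_1,\dots,m_p)$ annihilates the right-hand side. ∎

## 4. One relator

**Proposition 4.** *Let $A$ be a countable set. Let $s\in F(A)$ be cyclically reduced and not a proper power, and let $a\in A$ occur in $s$. Let $m\ge1$, $r=s^m$ and $G=\langle A\mid r\rangle$. Then:*

*(a) (Magnus) $F(A\setminus\{a\})$ embeds in $G$;*

*(b) $\operatorname{rk}(\partial r/\partial a)\ge1/m$ over $G$.*

*Proof.* We induct on $\delta(s)$, the length of $s$ minus the number of generators occurring in $s$.

If $\delta(s)=0$, then $a$ occurs exactly once in $s$, so $G=F(A\setminus\{a\})*\langle s\mid s^m\rangle$. Also $\partial r/\partial a=\pm(1+s+\dots+s^{m-1})g$ for some $g\in G$. Both claims follow, using (D3). From now on let $\delta(s)>0$.

**Choosing a grading.** Write $s$ around a circle $C$, whose oriented edges are labelled by generators. Suppose that $\phi\colon F(A)\to\mathbb Z$ is a homomorphism with $\phi(s)=0$. Define the *level* of a vertex of $C$ to be the value of $\phi$ on the corresponding prefix of $s$. The level of an oriented edge is that of its initial vertex. We claim that $\phi$ can be chosen so that two edges with the same label have different levels.

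Let $\Gamma$ be the graph obtained from $C$ by identifying closed edges with the same label, respecting orientations. Since $s$ is cyclically reduced, $C\to\Gamma$ is a surjective immersion. So $\Gamma$ is connected and all its vertices have valence at least $2$. If $\Gamma$ were a circle, then $C\to\Gamma$ would be a covering, of degree greater than $1$ because $\delta(s)>0$, and $s$ would be a proper power. Hence $H^1(\Gamma;\mathbb Z)$ has rank at least $2$, and some nonzero class vanishes on the loop $C$.

Represent this class by a function $\phi$ on the edges of $\Gamma$, that is, on the generators occurring in $s$. Extend $\phi$ by zero to the other generators. If equally labelled edges of $C$ always had equal levels, then the level would descend to a function on the vertices of $\Gamma$ with coboundary $\phi$. The class is nonzero, so this is impossible, and the claim follows.

**Rewriting.** In $F(A)*\langle t\rangle$, set $\phi(t)=1$ and
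$$c_i=t^i\,c\,t^{-i-\phi(c)}\qquad(c\in A,\ i\in\mathbb Z).$$
These elements have degree $0$, and $tc_it^{-1}=c_{i+1}$. Any word $v$ in $A$ with $\phi(v)=0$ equals the word $v'$ obtained by giving each letter its level as a subscript, because the powers of $t$ cancel.

Erasing subscripts turns $s'$ into $s$. So $s'$ is cyclically reduced, is not a proper power, and has the same length as $s$. By the claim it involves more generators, so $\delta(s')<\delta(s)$.

Let $\mu$ and $\nu$ be the least and greatest subscripts of $a$ in $s'$. Put
$$A'=\{a_\mu,\dots,a_\nu\}\cup\{c_i: c\ne a,\ i\in\mathbb Z\},\qquad r'=(s')^m,\qquad G'=\langle A'\mid r'\rangle.$$
By induction, $A'\setminus\{a_\nu\}$ and $A'\setminus\{a_\mu\}$ are bases of free subgroups of $G'$. The shift $c_i\mapsto c_{i+1}$ is a bijection from the first set to the second. Form the corresponding HNN extension of $G'$, with stable letter $t$.

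The relations $tc_it^{-1}=c_{i+1}$ eliminate all but one $c_i$ for each $c\in A$. The remaining generators, together with $t$, form a basis of $F(A)*\langle t\rangle$, and the remaining relator is $r$. So the HNN extension is $G*\langle t\rangle$. Thus $G'$ embeds in $G*\langle t\rangle$, inside the kernel of the homomorphism induced by $\phi$.

**Proof of (a).** Suppose $v\in F(A\setminus\{a\})$ is trivial in $G$. Then $\phi(v)=0$, and $v'$ is a word in $A'\setminus\{a_\mu\}$ that is trivial in $G'$. By induction $v'$ is freely trivial, and hence so is $v$.

**Proof of (b).** We have $\partial a_i/\partial a=t^i$, and $\partial c_i/\partial a=0$ for $c\neq a$. The chain rule gives
$$\frac{\partial r}{\partial a}\,t^{-\mu}=\sum_{i=\mu}^{\nu}\frac{\partial r'}{\partial a_i}\,t^{\,i-\mu}\qquad\text{in }\mathbb Z[G*\langle t\rangle].$$
The coefficients $\partial r'/\partial a_i$ lie in $\mathbb ZG'$, so they have degree $0$. By Lemma 1, (D2) and induction,
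$$\operatorname{rk}(\partial r/\partial a)\ge\operatorname{rk}(\partial r'/\partial a_\mu)\ge1/m.\qquad∎$$

We will use (a) in the following form.

**(a′)** *If $D$ is a free factor of a finitely generated free group $F$, and $r\in F$ is not conjugate into $D$, then $D$ embeds in $F/\langle\langle r\rangle\rangle$.*

To deduce this, extend a basis of $D$ to a basis of $F$ and cyclically reduce $r$.

**Corollary 5** (Dicks–Linnell). *Every finitely generated one-relator group has (P). If $G=\langle A\mid s^m\rangle$, where $A$ is finite and $s\ne1$ is not a proper power, then $\chi(G)=1-|A|+1/m$, and $G$ is torsion-free if $m=1$.*

*Proof.* If the relator is trivial, the group is free and (P) is clear. Otherwise take $s$ cyclically reduced and apply Lemma 3. Its first hypothesis follows from Proposition 4(b), and its second from Lemma 2 with $E=\{s\}$. ∎

## 5. Proof of Theorem B

Put $G=S/\langle\langle r\rangle\rangle$, $k=|Z|+2$ and $w=[y,x]u^{-1}$. If $r=1$, then Corollary 5 applies, so assume $r\ne1$.

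The substitutions $x\mapsto xy^{\pm1}$ and $y\mapsto yx^{\pm1}$, each fixing the other generators, preserve $[y,x]$. So they define automorphisms of $S$. On the pair of exponent sums of $x$ and $y$ in $r$, they act as the elementary operations of the Euclidean algorithm. We may therefore assume that $r$ lies in the kernel $N$ of
$$\phi\colon S\to\mathbb Z,\qquad \phi(y)=1,\quad\phi(x)=0,\quad\phi(Z)=0.$$

Write $v_i=y^ivy^{-i}$. By Reidemeister–Schreier rewriting,
$$N=\langle x_i,Z_i\ (i\in\mathbb Z)\mid x_{i+1}=u_ix_i\rangle,$$
so $N$ is free on $\{x_0\}\cup\bigcup_iZ_i$. For $n\ge0$, consider the free factor
$$F_n=\langle x_0,Z_0,\dots,Z_{n-1}\rangle.$$
It contains $x_0,\dots,x_n$. Hence every element of $N$ is conjugate, by a power of $y$, into some $F_n$.

Choose the least $n$ such that $F_n$ contains an $S$-conjugate of $r$. After conjugating, we have $r=s^m$, where $s$ is cyclically reduced and not a proper power in $F_n$. Every root of $r$ in $S$ lies in $N$, and $N$ retracts onto $F_n$. So $m$ is the largest integer such that $r$ is an $m$-th power in $S$.

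### The case n = 0

Here $r=x^{\pm m}$. Let $K$ be the kernel of the map $G\to\mathbb Z/m$ that sends $x$ to $1$ and the other generators to $0$. Write $v^{(i)}=x^ivx^{-i}$ for $i\in\mathbb Z/m$. Then $K$ has generators $y^{(i)},Z^{(i)}$ and defining relations $y^{(i)}(y^{(i+1)})^{-1}=u^{(i)}$. Eliminating $y^{(1)},\dots,y^{(m-1)}$ gives
$$K=\langle\, y,Z^{(0)},\dots,Z^{(m-1)}\mid u^{(0)}u^{(1)}\cdots u^{(m-1)}\rangle.\tag{2}$$
By Corollary 5, $K$ has (P), and hence so does $G$.

### The case n ≥ 1

We verify the hypotheses of Lemma 3 for the presentation $\langle x,y,Z\mid w,s^m\rangle$, with $m_1=1$ and $m_2=m$. Write $r'$ for $r$ regarded as a word in the given basis of $F_n$.

**Step 1: the group $G'=F_n/\langle\langle r'\rangle\rangle$ embeds in $G$.** Both $F_{n-1}$ and
$$yF_{n-1}y^{-1}=\langle x_1,Z_1,\dots,Z_{n-1}\rangle$$
are free factors of $F_n$. For the second, note that replacing $x_0$ by $x_1=u_0x_0$ gives another basis of $F_n$. By minimality of $n$, the element $r$ is conjugate into neither factor. So both embed in $G'$, by (a′).

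We can therefore form the HNN extension of $G'$ with stable letter $y$ and relations
$$yx_0y^{-1}=u_0x_0,\qquad yz_iy^{-1}=z_{i+1}\quad(z\in Z,\ 0\le i<n-1).$$
Eliminating the $z_i$ with $i>0$ gives the presentation of $G$. So $G'$ embeds in $G$, and it lies in degree $0$.

**Step 2: the rank of the Jacobian.** Since $s\notin F_{n-1}$, there is $z\in Z$ such that $z_{n-1}$ occurs in $s$. By the chain rule, the columns of $J$ indexed by $x$ and $z$ form the matrix
$$\begin{pmatrix} y-u & -\dfrac{\partial u}{\partial z}\\[3mm] \dfrac{\partial r'}{\partial x_0} & \displaystyle\sum_{i=0}^{n-1}\frac{\partial r'}{\partial z_i}\,y^i\end{pmatrix}.$$
Here $u$ and all the displayed derivatives have degree $0$. Multiply the first row on the left by $y^{-1}$ and the second by $y^{1-n}$. Every term now has degree at most $0$, and the part of degree $0$ is
$$\begin{pmatrix}1&0\\ *& y^{1-n}\,\dfrac{\partial r'}{\partial z_{n-1}}\,y^{n-1}\end{pmatrix}.$$
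A row operation removes the entry $*$. Lemma 1, applied with $-\phi$, therefore gives
$$\operatorname{rk}J\ \ge\ 1+\operatorname{rk}\frac{\partial r'}{\partial z_{n-1}}\ \ge\ 1+\frac1m.$$
The last inequality is Proposition 4(b) for $G'$, which transfers to $G$ by Step 1 and (D2).

**Step 3: a finite quotient.** Define a retraction $\rho\colon N\to F_n$ by $x_0\mapsto x_0$ and $z_i\mapsto z_{i\bmod n}$ for all $z\in Z$. The set $E=\{\rho(y^isy^{-i}):i\in\mathbb Z\}$ contains $s\ne1$. Let $\lambda\colon F_n\to Q$ be given by Lemma 2 for $E$ and $m$. Put $f=\lambda\rho$ and $q=n|Q|$. Then $f(z_{i+q})=f(z_i)$, and
$$f(x_q)=f(u_{q-1}\cdots u_0x_0)=f(u_{n-1}\cdots u_0)^{|Q|}f(x_0)=f(x_0).$$
Thus $f(y^qgy^{-q})=f(g)$ for all $g\in N$. The map $g\mapsto\big(f(y^igy^{-i})\big)_{i\in\mathbb Z/q}$ therefore extends to a homomorphism
$$S=N\rtimes\langle y\rangle\longrightarrow Q^q\rtimes\mathbb Z/q$$
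that sends $y$ to the cyclic shift. By the choice of $\lambda$, the image of $s$ has order exactly $m$. In particular, this homomorphism factors through $G$.

Lemma 3 now shows that $G$ has (P). It also shows that
$$\chi(G)=2-k+1/m,\quad\text{and every finite subgroup of $G$ has order at most }m.\tag{3}$$
This proves Theorem B. ∎

## 6. Proof of Theorem A

If $k\le2$, then $G$ has a finite-index subgroup isomorphic to $1$, $\mathbb Z$ or $\mathbb Z^2$. These are one-relator groups, so $G$ has (P). Also $\chi(G)=1/|G|$.

If $k\ge3$, the surface has a torus as a connected summand. So $S$ has the form in Theorem B, with $Z=\{z_1,\dots,z_{k-2}\}$ and
$$u=[z_1,z_2]\cdots[z_{k-3},z_{k-2}]\qquad\text{or}\qquad u=z_1^2\cdots z_{k-2}^2.$$
Thus $G$ has (P) for every $k$, so it is of type VFL and satisfies (1).

It remains to read off $\chi(G)$ for $k\ge3$ from the cases of §5.

- If $r=1$, then $m=\infty$ and $\chi(G)=2-k$.
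- If $n\ge1$, the formula follows from (3).
- If $n=0$ and $(k,m)\ne(3,1)$, the relator in (2) is a product of commutators or squares of $m(k-2)\ge2$ distinct generators, so it is not a proper power. By Corollary 5, $K$ is torsion-free and $\chi(K)=1-m(k-2)$. Since $[G:K]=m$, we get $m'\le m$ and $\chi(G)=2-k+1/m$.
- If $n=0$ and $(k,m)=(3,1)$, then (2) gives $G=\mathbb Z*\mathbb Z/2$. So $m'=2$ and $\chi(G)=-1/2$.

In each case $\chi(G)=2-k+1/\max\{m,m'\}$. ∎
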